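\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=red,linkcolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{theoremletter}{Theorem}
\renewcommand{\thetheoremletter}{\Alph{theoremletter}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{claim}[theorem]{Claim}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand\zfc{\mathsf{ZFC}}
\newcommand\gl{\mathsf{GL}}
\newcommand\sol{\mathsf{I}}
\newcommand\rk{\operatorname{rk}}
\newcommand\hgt{\operatorname{ht}}
\newcommand\dom{\operatorname{dom}}
\newcommand\add{\operatorname{Add}}
\newcommand\res{{\upharpoonright}}
\newcommand\bP{\mathbb{P}}
\newcommand\bQ{\mathbb{Q}}
\newcommand\bR{\mathbb{R}}
\numberwithin{equation}{section}

\begin{document}
\title{The Logic of Ineffable Sets}
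\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\Diamond\phi$ hold at a cardinal $\kappa$ if the ordinals below $\kappa$ at which $\phi$ holds form an ineffable set. Blass proved that the provability logic $\gl$ is sound for this interpretation. We show that its completeness is independent of $\zfc$, even in the presence of cardinals of every finite degree of ineffability. If $V=L$ and such cardinals exist, the valid formulas are exactly the theorems of $\gl$. On the other hand, relative to measurable cardinals of all finite Mitchell orders, it is consistent that such cardinals exist and the valid formulas are exactly the theorems of Solovay's logic of finite prewellorders. The same results hold for subtle sets and for weakly compact sets.

The main step is to prove the consistency of full reflection for each of these three kinds of sets.
\end{abstract}
\subjclass[2020]{03B45, 03E35, 03E55, 03F45}
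\keywords{Provability logic, ineffable set, subtle set, weakly compact set, full reflection}
\maketitle

\section{Introduction}
Solovay \cite{So76} proved that the modal logic $\gl$ captures provability in Peano Arithmetic, and also considered readings of $\Box$ in terms of models of set theory. In 1990, Blass \cite{Bl90} introduced a set-theoretic reading of another kind. Its worlds are the ordinals, each ordinal carries a filter, and $\Box\phi$ holds at an ordinal if $\phi$ holds on a set in its filter. Blass showed that $\gl$ is sound for many natural filters, his three leading examples being the end-segment filters, the club filters, and the ineffable filters. For the first he proved completeness. For the second he showed that completeness follows from $V=L$ and fails in a model of Harrington and Shelah \cite{HS85}. For the third he obtained only soundness, and as far as we know the completeness problem has remained open. In this article we settle it, together with the corresponding problems for the subtle and the weakly compact filters.

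Let $\Phi$ be a largeness property of subsets of inaccessible cardinals, such as ineffability; the definitions are recalled in \S\ref{SectLogics}. A class $X$ of ordinals is \textit{positive at $\kappa$} if $\kappa$ is inaccessible and $X\cap\kappa$ has the property $\Phi$. Otherwise it is \textit{null at $\kappa$}. A statement holds for \textit{almost all} $\beta<\kappa$ if the set of exceptions is null at $\kappa$. Given an assignment of sets of ordinals to the propositional variables, we evaluate modal formulas at ordinals by the Boolean clauses and
\[\kappa\models\Box\phi \quad\text{if and only if}\quad \beta\models\phi\text{ for almost all }\beta<\kappa.\]
A formula is \textit{$\Phi$-valid} if it holds at every ordinal under every assignment. The \textit{rank} $\rk(\kappa)$ is the largest $n$ such that $\kappa\models\Diamond^n\top$, or $\infty$ if there is no largest one. For instance, when $\Phi$ is ineffability, $\rk(\kappa)\geq2$ means that the ineffable cardinals below $\kappa$ form an ineffable set. If some finite rank does not occur, then $\Box^n\bot$ is valid for some $n$ and $\gl$ is trivially incomplete. In $L$, this is the only obstruction.

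\begin{theoremletter}\label{TheoremL}
Suppose that $V=L$. Let $\Phi$ be ineffability, almost ineffability, subtlety, or $\Pi^1_n$-indescribability for some $n\geq1$. The following are equivalent:
\begin{enumerate}
\item every finite rank occurs;
\item the $\Phi$-valid formulas are exactly the theorems of $\gl$.
\end{enumerate}
\end{theoremletter}

Outside of $L$ the logic can be larger. Let $\sol$ be the extension of $\gl$ by the schema
\begin{equation}\label{eqI}
\Box(\Box\phi\to\Box\psi)\vee\Box(\Box\psi\to\phi\wedge\Box\phi).
\end{equation}
Solovay isolated this logic in his study of truth in all transitive models; see \cite[Chapter 13]{Bo93}.

\begin{theoremletter}\label{TheoremI}
Let $\Phi$ be ineffability, subtlety, or weak compactness. Suppose it is consistent with $\zfc$ that there are measurable cardinals of all finite Mitchell orders. Then it is consistent with $\zfc$ that every finite rank occurs and the $\Phi$-valid formulas are exactly the theorems of $\sol$.
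\end{theoremletter}

Since $\sol$ properly extends $\gl$, completeness is independent of $\zfc$ together with the assertion that every finite rank occurs (Corollary \ref{CorIndependence}). Theorem \ref{TheoremI} rests on the following reflection theorem, whose statement involves no modal logic beyond the notion of rank.

\begin{theoremletter}\label{TheoremFR}
Under the hypotheses of Theorem \ref{TheoremI}, it is consistent with $\zfc$ that all ordinals have finite rank, every finite rank occurs, and \emph{full reflection} holds: whenever $k<m$ and $X$ is a set of ordinals of rank $k$ which is positive at $\kappa$, then $X$ is positive at almost all $\beta<\kappa$ of rank $m$.
\end{theoremletter}

Theorem \ref{TheoremL} is proved in a more general form in \S\ref{SectL}. Theorems \ref{TheoremI} and \ref{TheoremFR} are proved in \S\ref{SectProofs}, using the forcing developed in \S\ref{SectForcing} and \S\ref{SectLifting}.

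Blass's semantics is a form of the topological semantics for $\gl$, which is surveyed by Beklemishev and Gabelaia \cite{BG14}. Golshani and Zoghifard \cite{GZ24} proved the consistency of completeness for the filters determined by normal measures, and Golshani \cite{Go26} did so for the derived topologies on the ordinals. In $L$, these topologies are tied to indescribability by work of Bagaria, Magidor, and Sakai \cite{BMS15}, so the main new cases of Theorem \ref{TheoremL} are those concerning subtle and ineffable sets. Our proof transfers the self-referential construction of \cite{So76} to $L$ and does not use square sequences.

Full reflection for \emph{stationary} sets was obtained by Magidor \cite{Ma82} at $\omega_2$, by Jech and Shelah \cite{JS93} at Mahlo cardinals, and by Jech and Witzany \cite{JWi94} at measurable cardinals. For weakly compact sets, Hellsten \cite{He10} forced the associated ideal to be saturated, and Cody and Sakai \cite{CS20} obtained the reflection of every weakly compact set at the least $\omega$-weakly compact cardinal. We know of no earlier consistency proof of full reflection at cardinals of finite rank for any of the three properties in Theorem \ref{TheoremFR}.

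Our forcing follows the plan of Jech and Woodin \cite{JWo85} and of \cite{JWi94}: one destroys every set which cannot receive measure one from a generic extension of a normal measure. The difficulty is to destroy the ineffability or the subtlety of these sets while preserving that of all others. For weak compactness we use the non-reflecting stationary sets of \cite{He10}. For ineffability we use slim Kurepa families, whose incompatibility with ineffability is due to Jensen and Kunen \cite{JK69}, and we absorb small parts of the forcing into Cohen forcing, an idea which goes back to Hauser \cite{Ha91}. For subtlety we add a list with no coherent pair, together with $\kappa^+$ many sets which cohere with none of its entries.

\section{Large sets and their logics}\label{SectLogics}
Let $\kappa$ be inaccessible. A \textit{list} is a sequence $\vec A=\langle A_\beta:\beta<\kappa\rangle$ with $A_\beta\subseteq\beta$.

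\begin{definition}
A set $X\subseteq\kappa$ is
\begin{enumerate}
\item \textit{subtle} if for every list $\vec A$ and every club $C\subseteq\kappa$ there are $\alpha<\beta$ in $X\cap C$ with $A_\alpha=A_\beta\cap\alpha$;
\item \textit{ineffable} (\textit{almost ineffable}) if for every list $\vec A$ there is $A\subseteq\kappa$ such that $\{\beta\in X:A_\beta=A\cap\beta\}$ is stationary (unbounded) in $\kappa$;
\item \textit{$\Pi^1_n$-indescribable} if every $\Pi^1_n$ sentence true in a structure $(V_\kappa,\in,A)$ is true in $(V_\beta,\in,A\cap V_\beta)$ for some $\beta\in X$. For $n=1$ we say that $X$ is \textit{weakly compact}.
\end{enumerate}
\end{definition}

We use the following results of L\'evy and Baumgartner \cite{Ba75}; see also \cite{Co21}. For each of these properties, the null subsets of $\kappa$ form a possibly improper ideal which contains the nonstationary sets and the set of non-Mahlo ordinals. Moreover, ineffable sets are $\Pi^1_2$-indescribable, and almost ineffable sets are $\Pi^1_1$-indescribable.

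\begin{definition}\label{DefLevel}
The property $\Phi$ has \textit{level $n$} if there is a $\Sigma^1_{n+1}$ sentence $\nu$ such that, for every inaccessible $\kappa$:
\begin{enumerate}
\item\label{Level1} the null subsets of $\kappa$ form an ideal, and almost all $\beta<\kappa$ are inaccessible;
\item\label{Level2} $X\subseteq\kappa$ is null at $\kappa$ if and only if $(V_\kappa,\in,X)\models\nu$;
\item\label{Level3} every $\Sigma^1_{n+1}$ sentence true in a structure $(V_\kappa,\in,A)$ is true in $(V_\beta,\in,A\cap V_\beta)$ for almost all $\beta<\kappa$.
\end{enumerate}
\end{definition}

Subtlety has level $0$, almost ineffability has level $1$, ineffability has level $2$, and $\Pi^1_n$-indescribability has level $n$. Indeed, \eqref{Level2} follows by counting quantifiers and using a universal $\Pi^1_n$ formula. For \eqref{Level3}, fix a witness to the sentence. The set of $\beta$ at which its restriction is not a witness is nonstationary if $n=0$, and is not $\Pi^1_n$-indescribable if $n\geq1$. In either case it is null.

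The logic $\gl$ is the normal modal logic axiomatized by $\Box(\Box\phi\to\phi)\to\Box\phi$. We include Blass's soundness argument in our setting.

\begin{lemma}\label{LemmaSound}
Suppose $\Phi$ has level $n$. If $X$ is null at $\kappa$, then $X$ is null at almost all $\beta<\kappa$. The $\Phi$-valid formulas form a normal modal logic containing $\gl$.
\end{lemma}
\proof
The first assertion follows from \eqref{Level2} and \eqref{Level3}, and normality from \eqref{Level1}. We verify L\"ob's axiom at $\kappa$ by induction. Suppose $\kappa\models\Box(\Box\phi\to\phi)$. By the first assertion, almost all $\beta<\kappa$ satisfy this formula too, and so they satisfy $\Box\phi$ by the induction hypothesis. Almost all of them also satisfy $\Box\phi\to\phi$. Thus $\kappa\models\Box\phi$.
\endproof

In a finite transitive irreflexive frame $(T,<)$, we write $s<t$ if $t$ is accessible from $s$, and we put $\hgt(s)=\sup\{\hgt(t)+1:s<t\}$. The frame is a \textit{prewellorder} if $s<t$ is equivalent to $\hgt(t)<\hgt(s)$. We use two relational completeness theorems, both of which can be found in \cite{Bo93}. By Segerberg's theorem, every non-theorem of $\gl$ can be refuted at the root of a finite transitive irreflexive tree. By Solovay's theorem, the theorems of $\sol$ are exactly the formulas valid in all finite prewellorders. Note that \eqref{eqI} is not a theorem of $\gl$: it can be refuted on the four-point tree whose root has one immediate successor of height $0$ and one of height $1$.

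\begin{lemma}\label{LemmaMorphism}
Suppose $\Phi$ has level $n$, $(T,<)$ is a finite frame, and $f:\kappa+1\to T$ is such that, for all $\alpha\leq\kappa$ and $t\in T$,
\[f^{-1}(t)\text{ is positive at }\alpha\quad\text{if and only if}\quad f(\alpha)<t.\]
Then no formula which can be refuted at $f(\kappa)$ is $\Phi$-valid.
\end{lemma}
\proof
Pull a valuation on $T$ back along $f$. A finite union is positive if and only if one of its terms is, so an induction on $\phi$ shows that $\alpha\models\phi$ if and only if $\phi$ holds at $f(\alpha)$.
\endproof

\section{Proof of Theorem \ref{TheoremL}}\label{SectL}
We use $V=L$ only through the following uniform version of the classical reduction property.

\begin{lemma}[$V=L$]\label{LemmaReduction}
Let $\nu_1,\dots,\nu_r$ be $\Sigma^1_{n+1}$ sentences. There are $\Sigma^1_{n+1}$ sentences $\nu_1^*,\dots,\nu_r^*$ such that the following hold in every structure $(V_\kappa,\in,A)$ with $\kappa$ inaccessible: each $\nu_i^*$ implies $\nu_i$, and if some $\nu_i$ is true, then exactly one $\nu_i^*$ is true.
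\end{lemma}
\proof
Write $\nu_i$ as $\exists B\,\theta_i(B)$, where $\theta_i$ is $\Pi^1_n$. Order the pairs $(B,i)$ lexicographically, using $<_L$ on the first coordinate. Let $\nu_i^*$ say that there is a pair $(B,l)$ such that $\theta_l(B)$ holds, and that the least such pair has $l=i$. We only need to compute the complexity of this statement.

Every $B\subseteq V_\kappa$ belongs to some $L_\gamma$ with $\gamma<\kappa^+$, and such a level can be coded by a subset of $V_\kappa$. Being such a code is first-order over $V_\kappa$, uniformly in $\kappa$; here, wellfoundedness is first-order because $V_\kappa$ is closed under $\omega$-sequences. Hence the statement ``$\langle B_\eta:\eta<\kappa\rangle$ enumerates the subsets of $V_\kappa$ which are $\leq_L B$'' is uniformly $\Sigma^1_1$. Now $\nu_i^*$ asserts that there are $B$ and such an enumeration for which $\theta_i(B)$ holds and
\[\bigwedge_{l\leq r}\forall\eta\,\big((B_\eta\neq B\vee l<i)\to\lnot\theta_l(B_\eta)\big).\]
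By the Axiom of Choice, the displayed formula is equivalent to a $\Sigma^1_n$ formula, uniformly in $\kappa$. So $\nu_i^*$ is $\Sigma^1_{n+1}$.
\endproof

\begin{theorem}[$V=L$]\label{TheoremLGeneral}
Suppose that $\Phi$ has level $n$, that $(T,<)$ is a finite transitive irreflexive tree with root $r$, and that some ordinal has rank at least $\hgt(r)$. Then no formula which can be refuted at $r$ is $\Phi$-valid.
\end{theorem}
\proof
We may assume $T\subseteq\omega$. For $t\in T$, let $\nu_t$ be the $\Sigma^1_{n+1}$ sentence which says, of a function $f$ with values in $T$, that $f^{-1}(t)$ is null. For each $s\in T$, apply Lemma \ref{LemmaReduction} to the sentences $\nu_t$ with $s<t$, obtaining sentences $\nu_{s,t}$.

We define $f(\alpha)\in T$ by recursion on $\alpha$. If $\alpha$ is not inaccessible, $f(\alpha)$ is some fixed leaf. If $\alpha$ is inaccessible, we form a path $r=t_0<t_1<\dots<t_l$ by moving from $t_i$ to the unique $t_{i+1}$ such that
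\[(V_\alpha,\in,f\res\alpha)\models\nu_{t_i,t_{i+1}},\]
for as long as there is one. We put $f(\alpha)=t_l$.

\begin{claim}\label{ClaimSolovay}
Let $f(\alpha)=s$.
\begin{enumerate}
\item If $s<t$, then $f^{-1}(t)$ is positive at $\alpha$.
\item If $s\neq r$, then $s<f(\beta)$ for almost all $\beta<\alpha$.
\end{enumerate}
\end{claim}
\proof
Both are trivial unless $\alpha$ is inaccessible. If $f^{-1}(t)$ were null for some $t>s$, then the path would not have stopped at $s$. This proves (1). For (2), the conjunction of the sentences $\nu_{t_i,t_{i+1}}$, $i<l$, is $\Sigma^1_{n+1}$. So it holds in $(V_\beta,\in,f\res\beta)$ for almost all $\beta<\alpha$. For inaccessible such $\beta$, the path at $\beta$ begins with $t_0,\dots,t_l$, and so $s\leq f(\beta)$. Moreover, $f^{-1}(s)$ is null at $\alpha$, since $\nu_{t_{l-1},s}$ implies $\nu_s$.
\endproof

By part (2) of the claim and induction on $\alpha$, we have $\rk(\alpha)\leq\hgt(f(\alpha))<\hgt(r)$ whenever $f(\alpha)\neq r$. Thus $f$ takes the value $r$. Let $\kappa$ be least with $f(\kappa)=r$. Then $f^{-1}(r)\cap\kappa$ is empty, so the claim shows that $f\res(\kappa+1)$ satisfies the hypothesis of Lemma \ref{LemmaMorphism}.
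\endproof

Theorem \ref{TheoremL} follows from Lemma \ref{LemmaSound}, Theorem \ref{TheoremLGeneral}, and Segerberg's theorem.

\section{Forcing sets to be null}\label{SectForcing}
From now on $\Phi$ is weak compactness, subtlety, or ineffability. Our reference for forcing is Cummings \cite{Cu10}.

\subsection{The ground model}
By Mitchell's theory of sequences of measures \cite{Mi10}, the hypothesis of Theorem \ref{TheoremI} yields a model of $\zfc+\mathsf{GCH}$ with a \textit{coherent sequence} of normal measures $U(\kappa,k)$, $k<o(\kappa)$, in which $o$ takes every finite value. Coherence means that if $j:V\to M$ is the ultrapower by $U(\kappa,k)$, then the image of the sequence under $j$ has exactly the measures $U(\kappa,k')$, $k'<k$, at $\kappa$. Let $\lambda$ be least such that $o$ takes every finite value below $\lambda$. We restrict the sequence to $\lambda$, so that $o(\kappa)<\omega$ for all $\kappa$. By truncating the universe, we may assume that there are no inaccessible cardinals above $\lambda$. This model is our $V$.

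Let $E$ be the set of Mahlo cardinals of $V$ and let $E_k=\{\kappa\in E:o(\kappa)=k\}$. By coherence, $E_k\cap\kappa\in U(\kappa,m)$ if and only if $k=m$. For $\kappa\in E$, let $F_\kappa$ be the set of all $Z\subseteq\kappa$ which belong to $U(\kappa,k)$ for every $k<o(\kappa)$. If $o(\kappa)=0$, this is the full power set of $\kappa$.

\subsection{Coordinates}
Fix $\kappa\in E$. Working in $V$, let $C_\kappa$ be the least set which contains the following \textit{coordinates}:
\begin{enumerate}
\item all \textit{anchors} $\tau=(0,\xi,Z_\tau,e_\tau)$, where $\xi<\kappa^+$, $Z_\tau\subseteq\kappa$, and $e_\tau$ is a partial function from $\kappa$ to $C_\kappa$;
\item all \textit{branches} $i=(1,\xi,\tau)$ of anchors $\tau\in C_\kappa$, where $\xi<\kappa^+$.
\end{enumerate}
Thus $C_\kappa\subseteq H(\kappa^+)$. The set $I_\kappa\subseteq C_\kappa$ is defined in the same way, with the added requirement that $Z_\tau\in F_\kappa$. We write $\tau(i)$ for the anchor of a branch $i$, and put $\tau(i)=i$ if $i$ is an anchor. The \textit{trivial anchor} is $\tau_0=(0,0,\kappa,\varnothing)$.

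Let $\beta\leq\kappa$ belong to $E$. A set $D\subseteq C_\kappa$ in $V$ is \textit{$\beta$-closed} if it contains $\tau(i)$ for each $i\in D$, and includes $e_\tau[\beta]$ for each anchor $\tau\in D$. We let $D_\beta(\tau)$ be the least $\beta$-closed set which includes $e_\tau[\beta]$. It has size at most $\beta$ and does not contain $\tau$. A \textit{$\beta$-embedding} of a $\beta$-closed set $D$ is an injection $\pi:D\to C_\beta$ in $V$ which sends each anchor $\tau$ to an anchor such that
\[Z_{\pi(\tau)}=Z_\tau\cap\beta\quad\text{and}\quad e_{\pi(\tau)}=\pi\circ(e_\tau\res\beta),\]
and which sends branches of $\tau$ to branches of $\pi(\tau)$. For $\beta=\kappa$ we simply speak of \textit{closed} sets and \textit{embeddings}. A \textit{piece} is a closed set of size at most $\kappa$. Every set of at most $\kappa$ coordinates is included in a piece.

Embeddings ignore the tags $\xi$. By choosing new tags recursively, we obtain the following \textit{extension property}. If $a\subseteq b$ are pieces, then every embedding $\pi$ of $a$ extends to an embedding of $b$ which maps $b\setminus a$ outside any prescribed piece. If $\pi[a]\subseteq I_\kappa$ and $Z_\tau\in F_\kappa$ for all anchors $\tau\in b\setminus a$, then the extension also maps into $I_\kappa$.

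\subsection{The iteration}
We define an Easton-support iteration $\langle\bP_\alpha:\alpha\leq\lambda\rangle$ which is nontrivial only at stages in $E$. At stage $\beta\in E$ it adds a sequence $g_\beta(i)$ of length $\beta$ for each $i\in I_\beta$. Fix $\kappa\in E$, let $G$ be $\bP_\kappa$-generic, and work in $W=V[G]$.

An \textit{assignment} is a function $p$ on a set of coordinates such that each $p(i)$ is a nonempty sequence of length at most $\kappa$ with $p(i)(\eta)\in V_{\eta+2}$ for all $\eta$. We say that $q$ \textit{extends} $p$ if $q(i)$ extends $p(i)$ for all $i\in\dom p$. We put
\[\|p(i)\|=\{\eta:p(i)(\eta)\neq\varnothing\}.\]

\begin{definition}\label{DefExempt}
Let $p$ be an assignment and $\beta\in E\cap\kappa$.
\begin{enumerate}
\item We say that $\beta$ is \textit{exempt} for the anchor $\tau$ in $p$ if $\beta\in Z_\tau$ and there is a $\beta$-embedding $\pi:D_\beta(\tau)\to I_\beta$ such that $p(i)$ extends $g_\beta(\pi(i))$ for all $i\in D_\beta(\tau)$.
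\item A coordinate $i\in\dom p$ is \textit{tested at $\beta$} in $p$ if $\|p(i)\|\cap\beta$ is unbounded in $\beta$ and $\beta$ is not exempt for $\tau(i)$.
\end{enumerate}
\end{definition}

The purpose of an anchor and its branches is to make the set of non-exempt ordinals null. This is achieved by one of the following \textit{rules}, according to whether $\Phi$ is weak compactness, subtlety, or ineffability.
\begin{itemize}
\item[(WC)] If an anchor $\tau$ is tested at $\beta$, then $\|p(\tau)\|\cap\beta$ is nonstationary in $\beta$.
\item[(SU)] If an anchor $\tau$ is tested at $\beta$, then $p(\tau)(\beta)$ is an unbounded subset of $\beta$, and $p(\tau)(\beta)\cap\alpha\neq p(\tau)(\alpha)$ for all $\alpha<\beta$ at which $\tau$ is tested. If a branch $i$ of $\tau$ is tested at $\beta$, then $p(\tau)(\beta)$ is defined and differs from $\|p(i)\|\cap\beta$.
\item[(IN)] If a branch $i$ of $\tau$ is tested at $\beta$, then $p(\tau)(\beta)$ is a set of size at most $\beta$ and $\|p(i)\|\cap\beta\in p(\tau)(\beta)$.
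\end{itemize}

For closed $a$, let $\bQ(a)$ be the set of assignments $p$ which obey the rule, such that $\dom p\subseteq a$ has size less than $\kappa$ and every $p(i)$ has length less than $\kappa$. It is ordered by extension. The forcing at stage $\kappa$ is $\bQ(I_\kappa)$.

Whether $p$ obeys the rule for $i$ depends only on its restriction to any closed set containing $i$. Since exemption persists under extension, we also have:
\begin{equation}\label{eqMono}
\parbox{0.82\textwidth}{If $q$ extends $p$, the length of $p(i)$ is at least $\beta$, and $p$ obeys the rule for $i$ at $\beta$, then so does $q$.}
\end{equation}
In particular, a condition remains a condition if we append to some of its coordinates (or place on new coordinates) a string of $\varnothing$'s or a single arbitrary value, since this gives the sets $\|p(i)\|$ no new limit points. A generic filter for $\bQ(a)$ therefore determines an assignment $f$ on $a$ which obeys the rule, whose sequences have length $\kappa$, and for which the sets $\|f(i)\|$ are unbounded and pairwise distinct. The filter consists of the conditions which $f$ extends, and we identify it with $f$.

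In the next lemma we assume inductively that the elements of $E\cap(\kappa+1)$ are inaccessible in $W$.

\begin{lemma}\label{LemmaBasic}
Let $a$, $b$, and $b'$ be closed, with $a\subseteq b$.
\begin{enumerate}
\item\label{Basic1} $\bQ(a)$ is $\kappa^+$-c.c. For each $\delta<\kappa$, it has a dense subset in which decreasing sequences of length at most $\delta$ have lower bounds.
\item\label{Basic2} $\bQ(a)$ is a complete suborder of $\bQ(b)$. If $f$ is $\bQ(a)$-generic, then the quotient is equivalent to the poset $\bQ(b)/f$ of all assignments $q$ on fewer than $\kappa$ coordinates of $b\setminus a$, with sequences of length less than $\kappa$, such that $f\cup q$ obeys the rule.
\item\label{Basic3} If $b\cap b'=a$, then $\bQ(b\cup b')/f=\bQ(b)/f\times\bQ(b')/f$.
\item\label{Basic4} An embedding $\pi$ of $a$ induces an isomorphism of $\bQ(a)$ with $\bQ(\pi[a])$ which preserves exemption.
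\end{enumerate}
\end{lemma}
\proof
By \eqref{eqMono}, the union of two conditions which agree on their common domain is a condition. The chain condition follows by the $\Delta$-system lemma. Consider the conditions all of whose sequences are longer than $\delta$. Along a decreasing sequence of at most $\delta$ of these, the length of a coordinate cannot converge to an element of $E$ without reaching it. So the coordinatewise union is a condition, by \eqref{eqMono}.

If $p\in\bQ(b)$, then $p\res a\in\bQ(a)$. If $u\in\bQ(a)$ extends $p\res a$, then $u\cup p\res(b\setminus a)\in\bQ(b)$ by \eqref{eqMono}. Moreover, if $q\in\bQ(b)/f$, then the rule for the coordinates of $q$ consults only a part of $f$ of size less than $\kappa$, so $u\cup q\in\bQ(b)$ for some $u\in f$. This gives \eqref{Basic2}, and \eqref{Basic3} follows. For \eqref{Basic4}, note that $\pi$ maps $D_\beta(\tau)$ onto $D_\beta(\pi(\tau))$, and that composition with $\pi$ matches up their $\beta$-embeddings.
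\endproof

By \eqref{Basic1} and the standard facts on Easton iterations \cite[\S7]{Cu10}, we have the following for each $\kappa\in E$. The poset $\bP_\kappa$ has size $\kappa$ and is $\kappa$-c.c., the cardinal $\kappa$ remains inaccessible, and $\kappa^+$ is preserved. Stage $\kappa$ does not change $V_\kappa$, and the later stages add no subsets of $V_\kappa$. Write $g=g_\kappa$. Then positivity at $\kappa$ in the final model is the same as positivity in $W[g]$, and every subset of $V_\kappa$ in $W[g]$ belongs to $W[g\res a]$ for some piece $a\subseteq I_\kappa$. Ordinals outside $E$ are not Mahlo in any extension, so the complement of $E$ is null everywhere and its elements have rank $0$.

\begin{lemma}\label{LemmaQuotient}
Let $a\subseteq b$ be closed and let $f$ be $\bQ(a)$-generic. The following hold in $W[f]$.
\begin{enumerate}
\item\label{Quot1} Under \textup{(WC)}, the poset $\bQ(b)/f$ preserves all $\Pi^1_1$ sentences true in structures $(V_\kappa,\in,A)$.
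\item\label{Quot2} Under \textup{(IN)}, suppose that $b\setminus a$ is nonempty, has size at most $\kappa$, and contains the anchor of each of its branches. Then $\bQ(b)/f$ is equivalent to the Cohen forcing $\add(\kappa,1)$ below every condition.
\end{enumerate}
\end{lemma}
\proof
\eqref{Quot1} We show that the poset is $\kappa$-strategically closed. At each even stage $\eta<\kappa$, Player II forms the union $u$ of the play so far and pads all of its coordinates with $\varnothing$'s to length $\gamma_\eta+1$. At successor stages, $\gamma_\eta$ is chosen above all earlier $\gamma_\zeta$ and all lengths in $u$. At limit stages, $\gamma_\eta$ is the supremum of the earlier $\gamma_\zeta$. In the limit case, every $u(i)$ has length $\gamma_\eta$, and $\|u(i)\|$ omits a tail of the club formed by the earlier $\gamma_\zeta$. So $u$ obeys the rule at $\gamma_\eta$, and it obeys it below $\gamma_\eta$ by \eqref{eqMono}.

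Now suppose that a condition forces a $\Sigma^1_1$ sentence about $(V_\kappa,\in,A)$. A play of length $\kappa$ can decide every value of a witness and of Skolem functions for it. This produces a witness in $W[f]$.

\eqref{Quot2} Call $q$ \textit{flat} if $\dom q$ contains the anchors of its branches and, for some $\gamma\geq|\dom q|$, every $q(i)$ has length $\gamma$. Flat conditions are dense. Let $u$ be the union of a decreasing sequence of fewer than $\kappa$ flat conditions. By \eqref{eqMono}, $u$ is a condition unless the lengths converge to some $\beta\in E$ without reaching it. In that case every $u(i)$ has length $\beta$ and $|\dom u|\leq\beta$. We then obtain a condition by appending to each anchor $\tau\in\dom u$ the value
\[\{\|u(i)\|:i\in\dom u\text{ is a branch of }\tau\}.\]
Thus the flat conditions form a ${<}\kappa$-closed poset of size $\kappa$. Since arbitrary values can be appended, it is separative and every condition has $\kappa$ pairwise incompatible extensions. Any such poset is equivalent to $\add(\kappa,1)$ \cite[Theorem 14.1]{Cu10}.
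\endproof

Every $\beta\in E\cap\kappa$ is exempt for the trivial anchor. So its branches are never tested, and each of them simply adds an $\add(\kappa,1)$-generic.

\begin{lemma}\label{LemmaNull}
Let $\tau\in I_\kappa$ be an anchor. In $W[g]$, the set of $\beta<\kappa$ which are not exempt for $\tau$ in $g$ is null at $\kappa$.
\end{lemma}
\proof
It suffices to show that $Y=\{\beta\in E\cap\kappa:\beta\text{ is not exempt for }\tau\}$ is null.\smallskip

\noindent\textsc{Case I}: (WC). The set $S=\|g(\tau)\|$ is stationary. To see this, given a condition and a name for a club, build a decreasing $\omega$-sequence of conditions which forces the supremum of the lengths of its $\tau$-coordinates into the club. Its union is a condition by \eqref{eqMono}, and we append a nonempty value at $\tau$. By the rule, the $\Pi^1_1$ sentence ``$S$ is stationary'' reflects to no $\beta\in Y$.\smallskip

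\noindent\textsc{Case II}: (SU). Let $C$ be the set of limit points of $\|g(\tau)\|$ below $\kappa$. Then $\tau$ is tested at every $\beta\in Y\cap C$. So $C$ and the sets $g(\tau)(\beta)$, for $\beta\in Y\cap C$, witness that $Y$ is not subtle.\smallskip

\noindent\textsc{Case III}: (IN). We use the argument of \cite{JK69}. For $\beta\in Y$, let $\langle y^\beta_\eta:\eta<\beta\rangle$ be a sequence of subsets of $\beta$ which includes all the subsets of $\beta$ in $g(\tau)(\beta)$, whenever this set has size at most $\beta$. Suppose that $Y$ is ineffable. By coding, there are a stationary $H\subseteq Y$ and $\langle y_\eta:\eta<\kappa\rangle$ with $y_\eta\subseteq\kappa$ and $y^\beta_\eta=y_\eta\cap\beta$ for all $\eta<\beta\in H$. Let $i$ be a branch of $\tau$. For every limit point $\beta\in H$ of $\|g(i)\|$, the rule gives $\eta<\beta$ with $\|g(i)\|\cap\beta=y_\eta\cap\beta$. By Fodor's lemma, $\|g(i)\|=y_\eta$ for some $\eta<\kappa$. This is impossible, as $\tau$ has $\kappa^+$ branches and they yield distinct sets.
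\endproof

\section{Lifting ultrapower embeddings}\label{SectLifting}
We keep $\kappa$, $G$, $W$, and $g$ as above. The goal of this section is to describe the positive subsets of $\kappa$ in terms of the measures $U(\kappa,k)$.

\begin{definition}\label{DefLarge}
A \textit{presentation} of a set $X\subseteq\kappa$ in $W[g]$ consists of an anchor $\sigma\in I_\kappa$ with $Z_\sigma=\kappa$ and a $\bP_\kappa*\dot\bQ(a)$-name $\dot X\in H(\kappa^+)$ for $X$, where $a=D_\kappa(\sigma)$. For $p\in\bP_\kappa*\dot\bQ(a)$, put
\[Z(p)=\{\beta<\kappa:\text{some extension of $p$ forces that $\beta\in\dot X$ and $\beta$ is exempt for $\sigma$}\}.\]
For $k<o(\kappa)$, the presentation is \textit{$k$-large} if $Z(p)\in U(\kappa,k)$ for all $p\in G*(g\res a)$.
\end{definition}

Every piece in $I_\kappa$ has the form $D_\kappa(\sigma)$, so every $X$ has a presentation. Note that $Z(p)\in V$. If $X\subseteq E_m$, then some $p\in G*(g\res a)$ has $Z(p)\subseteq E_m$, so a presentation of $X$ can be $k$-large only for $k=m$.

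\begin{lemma}\label{LemmaPosLarge}
If $X$ is positive at $\kappa$, then each presentation of $X$ is $k$-large for some $k<o(\kappa)$.
\end{lemma}
\proof
Suppose not. Since $Z(p)$ shrinks as $p$ is extended, there is $p\in G*(g\res a)$ such that $Z(p)\notin U(\kappa,k)$ for all $k<o(\kappa)$. Then $\tau=(0,0,\kappa\setminus Z(p),e_\sigma)$ belongs to $I_\kappa$. An ordinal which is exempt for $\tau$ is exempt for $\sigma$ and lies outside $Z(p)$, so it is not in $X$. By Lemma \ref{LemmaNull}, $X$ is null.
\endproof

The rest of the section is devoted to the converse. We freely pass to outer models to find generic filters; the conclusions which we draw from them are absolute.

\subsection{Master conditions}
Fix $k<o(\kappa)$. Let $j:V\to M$ be the ultrapower by $U(\kappa,k)$, and let $J$ be $I_\kappa$ as computed in $M$. By coherence, $I_\kappa\subseteq J\subseteq C_\kappa$, and the extension property holds for $J$ as well. The models $W$ and $M[G]$ have the same $H(\kappa^+)$, so they compute the posets $\bQ(a)$ in the same way. Hence
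\[j(\bP_\kappa)=\bP_\kappa*\dot\bQ(J)*\dot\bR\]
for some tail $\dot\bR$. Below, $h$ always denotes a $\bQ(J)$-generic over $W$, and $K$ an $\bR$-generic over $W[h]$. Given these, $j$ extends to $j:W\to M[G][h][K]$. By the $\kappa^+$-c.c., $W[h]$ and $M[G][h]$ have the same subsets of $V_\kappa$. Neither $\bR$ nor any $j(\bQ(a))$ adds new ones.

Let $a$ be a piece and let $f$ be $\bQ(a)$-generic over $W$. A condition $s\in j(\bQ(a))$ \textit{covers} $f$ if $s(j(i))$ extends $f(i)$ for all $i\in a$. In that case $s$ extends $j(p)$ for all $p\in f$, so any $j(\bQ(a))$-generic $f'$ containing $s$ extends $j$ to
\[j:W[f]\to M[G][h][K][f'].\]

If $\tau\in C_\kappa$ is an anchor, then $D_\kappa(j(\tau))=j[D_\kappa(\tau)]$. The $\kappa$-embeddings of this set in the sense of $M$ are exactly the maps $\pi\circ j^{-1}$, where $\pi$ is an embedding of $D_\kappa(\tau)$. Therefore:
\begin{equation}\label{eqExempt}
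\parbox{0.82\textwidth}{$\kappa$ is exempt for $j(\tau)$ in an assignment $s$ if and only if $Z_\tau\in U(\kappa,k)$ and there is an embedding $\pi:D_\kappa(\tau)\to J$ such that $s(j(i))$ extends $h(\pi(i))$ for all $i\in D_\kappa(\tau)$.}
\end{equation}

\begin{lemma}\label{LemmaMaster}
Let $a\subseteq d$ be pieces with $a\subseteq I_\kappa$, and let $\pi:a\to J$ be an embedding. Suppose that $f\in W[h]$ is $\bQ(d)$-generic over $W$, that $f\res a=h\circ\pi$, and that $s\in j(\bQ(a))$ covers $f\res a$. Assume one of the following:
\begin{enumerate}
\item\label{Master1} $d\subseteq I_\kappa$, and $f=h\circ\pi'$ for an embedding $\pi':d\to J$;
\item\label{Master2} the rule is \textup{(SU)}, and $f=h\circ\pi'$ for an embedding $\pi':d\to J$;
\item\label{Master3} the rule is \textup{(IN)}.
\end{enumerate}
Then some extension of $s$ in $j(\bQ(d))$ covers $f$.
\end{lemma}
\proof
Extend $s$ to an assignment $s'$ by putting $s'(j(i))=f(i)^\frown\langle y_i\rangle$ for $i\in d\setminus a$. Here $y_i=\varnothing$ for branches, and the values for anchors will be chosen in $W[h]$. Since $d$ has size at most $\kappa$, we have $s'\in M[G][h][K]$.

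The rule holds for the coordinates of $s$, because they lie in the closed set $j(a)$. Let $i\in d\setminus a$. The rule holds for $j(i)$ at each $\beta<\kappa$ by \eqref{eqMono}, applied to $j(p)$ for some $p\in f$ with $p(i)$ of length at least $\beta$. Above $\kappa$, the coordinate $j(i)$ is never tested. It remains to consider $\kappa$ itself. By \eqref{eqExempt}, $\kappa$ is exempt for $j(\tau)$ whenever $\tau\in a$. So we only have to deal with anchors $\tau\in d\setminus a$ and their branches.\smallskip

\noindent\textsc{Case I}: \eqref{Master1} holds. By \eqref{eqExempt}, $\kappa$ is exempt for $j(\tau)$ as well, so we can take $y_\tau=\varnothing$.\smallskip

\noindent\textsc{Case II}: \eqref{Master2} holds. Choose a branch $i^*$ of $\pi'(\tau)$ outside $\pi'[d]$, and let $y_\tau=\|h(i^*)\|$. This set is unbounded in $\kappa$, and it differs from $\|f(i)\|=\|h(\pi'(i))\|$ for every $i\in d$. Suppose $j(\tau)$ is tested at $\alpha<\kappa$ in $s'$. An ordinal exempt for $\tau$ in $f$ is exempt for $\tau$ in some $p\in f$, hence for $j(\tau)$ in $j(p)$ and in $s'$. So $\tau$ is tested at $\alpha$ in $f$, and $\pi'(\tau)$ is tested at $\alpha$ in $h$. In particular, $f(\tau)(\alpha)=h(\pi'(\tau))(\alpha)$ is unbounded in $\alpha$. If $y_\tau\cap\alpha$ is bounded in $\alpha$, then it differs from this set. Otherwise $i^*$ is tested at $\alpha$ in $h$, and the two sets differ by (SU). Thus the rule holds at $\kappa$.\smallskip

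\noindent\textsc{Case III}: \eqref{Master3} holds. Let $y_\tau=\{\|f(i)\|:i\in d\text{ is a branch of }\tau\}$. This set has size at most $\kappa$, so the rule holds at $\kappa$.
\endproof

Let $a\subseteq I_\kappa$ be a piece. A \textit{lift over $a$} consists of an embedding $\pi:a\to J$, generics $h$ and $K$ with $h\circ\pi=g\res a$, and a $j(\bQ(a))$-generic $f'$ containing a condition which covers $g\res a$. It extends $j$ to $W[g\res a]$.

Let $\psi$ be a statement about the extended embedding, written using the images under $j$ of $\bP_\kappa*\dot\bQ(a)$-names, and possibly a $\bQ(J)$-name. We say that $r\in\bQ(J)$ \textit{secures $\psi$ via $\pi$} if $r$ forces over $M[G]$ that some condition in $\bR$ forces the following: there is $s\in j(\bQ(a))$ which covers $\dot h\circ\pi$ and forces $\psi$. By the forcing theorem, if $\psi$ holds in a lift, then it is secured by some $r\in h$. Conversely, if $r$ secures $\psi$, then suitable $K$ and $s$ can be found for \emph{every} generic $h$ which contains $r$.

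\begin{lemma}\label{LemmaLift}
Suppose $(\sigma,\dot X)$ is a $k$-large presentation of $X$, and $a\subseteq I_\kappa$ is a piece which includes $a_0=D_\kappa(\sigma)$. Then there is a lift over $a$ in which $\kappa\in j(X)$.
\end{lemma}
\proof
We first claim that there are an embedding $\pi_0:a_0\to J$ and a condition $r$ which secures $\kappa\in j(\dot X)$ via $\pi_0$, such that $r\circ\pi_0\in g\res a_0$. This is a statement about $V[G][g\res a_0]$. If it fails, let $p\in G*(g\res a_0)$ force that it fails. Since $Z(p)\in U(\kappa,k)$, there is a $V$-generic $G_1*h*K*f'$ for $j(\bP_\kappa*\dot\bQ(a_0))$ which contains $j(p)$, and for which $\kappa\in j(\dot X)$ and $\kappa$ is exempt for $j(\sigma)$. By \eqref{eqExempt}, there is an embedding $\pi_0:a_0\to J$ such that some condition in $f'$ covers $h\circ\pi_0$. Then $G_1*(h\circ\pi_0)$ is $V$-generic for $\bP_\kappa*\dot\bQ(a_0)$, and it contains $p$ because $j(p)$ belongs to the larger generic. But some $r\in h$ secures $\kappa\in j(\dot X)$ via $\pi_0$. This contradicts the choice of $p$ and proves the claim.

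Extend $\pi_0$ to an embedding $\pi:a\to J$ which maps $a\setminus a_0$ outside $\dom r$. Then $r\circ\pi=r\circ\pi_0\in g\res a$. By Lemma \ref{LemmaBasic}, there is a generic $h$ which contains $r$ and satisfies $h\circ\pi=g\res a$. Choose $K$ and $s\in j(\bQ(a_0))$ such that $s$ covers $g\res a_0$ and forces $\kappa\in j(\dot X)$. By Lemma \ref{LemmaMaster}\eqref{Master1}, $s$ has an extension in $j(\bQ(a))$ which covers $g\res a$. Any generic containing it completes the lift.
\endproof

\subsection{Large sets are positive}
The following lemma is the heart of the argument.

\begin{lemma}\label{LemmaLargePos}
If $X$ has a $k$-large presentation, then $X$ is positive at $\kappa$ in $W[g]$.
\end{lemma}
\proof
In each case, $a\subseteq I_\kappa$ is a piece which includes the piece of the presentation and is large enough that $W[g\res a]$ contains the objects under consideration. Lemma \ref{LemmaLift} provides a lift $(\pi,h,K,f')$ over $a$ in which $\kappa\in j(X)$.\smallskip

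\noindent\textsc{Case I}: (WC). Suppose that a $\Pi^1_1$ sentence holds of $(V_\kappa,\in,A)$ in $W[g]$. It then holds in $W[g\res a]=W[h\res\pi[a]]$. By Lemma \ref{LemmaQuotient}\eqref{Quot1} it holds in $W[h]$, and hence in $M[G][h][K][f']$. As $j(A)\cap V_\kappa=A$ and $\kappa\in j(X)$, elementarity shows that the sentence reflects to some $\beta\in X$.\smallskip

\noindent\textsc{Case II}: (SU). Let $\vec A$ be a list and $C$ a club. The set $A=j(\vec A)_\kappa$ belongs to $W[h\res b]$ for some piece $b$ with $\pi[a]\subseteq b\subseteq J$. By the extension property, there are a piece $d\supseteq a$ and an embedding $\pi'$ of $d$ onto $b$ which extends $\pi$. Put $f=h\circ\pi'$, so that $A\in W[f]$.

Choose $s\in f'$ which covers $g\res a$ and forces both $\kappa\in j(X)$ and $j(\vec A)_\kappa=A$. Lemma \ref{LemmaMaster}\eqref{Master2} yields an extension $j^*$ of $j\res W$ to $W[f]$ such that
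\[\kappa\in j^*(X\cap C)\quad\text{and}\quad j^*(\vec A)_\kappa=A=j^*(A)\cap\kappa.\]
By elementarity, there is $\alpha\in X\cap C$ with $A_\alpha=A\cap\alpha$. Now $\alpha<\kappa$ both belong to $j^*(X\cap C)$, and $j^*(\vec A)_\alpha=j^*(\vec A)_\kappa\cap\alpha$. By elementarity again, there are $\alpha<\beta$ in $X\cap C$ with $A_\alpha=A_\beta\cap\alpha$.\smallskip

\noindent\textsc{Case III}: (IN). Let $\vec A$ be a list, and arrange that $\tau_0\in a$. The set $j(\vec A)_\kappa$ has the form $\dot A^h$, where $\dot A$ is a $\bQ(b)$-name and $b$ is a piece with $\pi[a]\subseteq b\subseteq J$. Let $r\in h$ secure, via $\pi$, the statement
\begin{equation}\label{eqSecured}
\kappa\in j(X)\quad\text{and}\quad j(\vec A)_\kappa=\dot A.
\end{equation}
Note that $r\circ\pi\in g\res a$. By enlarging $b$, we may assume that $r\in\bQ(b)$ and that $b$ contains an anchor outside $\pi[a]$. We now discard $h$, $K$, and $f'$, and retain only $\pi$, $b$, $r$, and $\dot A$. The plan is to interpret $\dot A$ inside $W[g]$.

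Let $b_1$ consist of $\pi[a]$ and all the branches in $b$ of anchors in $\pi[a]$. This set is closed. There is an embedding $\rho:b_1\to I_\kappa$ which extends $\pi^{-1}$ and satisfies $r\res b_1\in g\circ\rho$. This follows by density over $W[g\res a]$: given $q\in\bQ(I_\kappa)/(g\res a)$, choose $\rho$ mapping $b_1\setminus\pi[a]$ outside a piece which includes $a\cup\dom q$. The copy of $r\res(b_1\setminus\pi[a])$ under $\rho$ is then compatible with $q$, by Lemma \ref{LemmaBasic}\eqref{Basic3}.

Put $a_1=\rho[b_1]$ and $f_1=g\circ\rho$, and let $c$ be a branch of $\tau_0$ outside $a_1$. Then $g(c)$ is Cohen generic over $W[f_1]=W[g\res a_1]$. By Lemma \ref{LemmaQuotient}\eqref{Quot2}, the poset $\bQ(b)/f_1$ is equivalent to Cohen forcing below $r\res(b\setminus b_1)$. Using such an equivalence in $W[f_1]$, we convert $g(c)$ into a $\bQ(b)$-generic $f$ which extends $f_1$, contains $r$, and satisfies
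\[W[f]=W[f_1][g(c)].\]
Let $A=\dot A^f$ and $H=\{\beta\in X:A_\beta=A\cap\beta\}$. We show that $H$ meets every club $C\in W[g]$.

Choose a piece $d\subseteq I_\kappa$ which includes $a_1\cup\{c\}$, contains an anchor outside $a$, and is such that $C\in W[g\res d]$.

\begin{claim}\label{ClaimAbsorb}
There is a $\bQ(J)$-generic $h$ such that $h\res b=f$ and $g\res d\in W[h]$.
\end{claim}
\proof
Let $d_1$ consist of $a$ and all the branches in $d$ of anchors in $a$, and let $d_2=d_1\setminus\{c\}$. Both sets are closed, and $a_1\subseteq d_2$. Extend $\rho^{-1}$ to an embedding $\theta:d_2\to J$ which maps $d_2\setminus a_1$ outside $b$. By Lemma \ref{LemmaBasic}\eqref{Basic3}, $g(c)$ and $g\res(d_2\setminus a_1)$ are mutually generic over $W[f_1]$. Hence so are $f\res(b\setminus b_1)$ and $g\res(d_2\setminus a_1)$. By the same lemma,
\[h_1=f\cup(g\circ\theta^{-1})\]
is $\bQ(b\cup\theta[d_2])$-generic over $W$, and $W[h_1]=W[g\res d_1]$.

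By Lemma \ref{LemmaQuotient}\eqref{Quot2}, $W[g\res d]$ is an extension of $W[g\res d_1]$ by a single Cohen generic. Place this generic on a branch $c'\notin b\cup\theta[d_2]$ of $\pi(\tau_0)$; like the branches of $\tau_0$, this coordinate is never tested. We obtain a $\bQ(b\cup\theta[d_2]\cup\{c'\})$-generic $h_2$ which extends $h_1$ and satisfies $W[h_2]=W[g\res d]$. Finally, force over this model to extend $h_2$ to a $\bQ(J)$-generic $h$.
\endproof

For this $h$ we have $r\in h$, $h\circ\pi=g\res a$, and $\dot A^h=A$. So there are $K$ and $s\in j(\bQ(a))$ such that $s$ covers $g\res a$ and forces \eqref{eqSecured}. By Lemma \ref{LemmaMaster}\eqref{Master3}, some extension of $s$ covers $g\res d$. This yields an extension of $j$ to $W[g\res d]$, a model which contains $A$, $H$, and $C$, such that
\[\kappa\in j(X\cap C)\quad\text{and}\quad j(\vec A)_\kappa=A=j(A)\cap\kappa.\]
Thus $\kappa\in j(H\cap C)$, and so $H\cap C\neq\varnothing$. We have shown that $H$ is stationary in $W[g]$. Hence $X$ is ineffable.
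\endproof

\section{Proofs of Theorems \ref{TheoremI} and \ref{TheoremFR}}\label{SectProofs}
We now work in the extension of $V$ by $\bP_\lambda$. For $\beta\in E$, let the \textit{color} of $\beta$ be the least element of $\|g_\beta(\tau_0)\|$, where $\tau_0$ is the trivial anchor of $I_\beta$. By genericity, this is a natural number.

\begin{lemma}\label{LemmaRanks}
Let $\kappa\in E$. If $k<o(\kappa)$, then for each $t<\omega$ the set of $\beta\in E_k$ of color $t$ is positive at $\kappa$. The set $\bigcup_{k\geq o(\kappa)}E_k$ is null at $\kappa$. Consequently, $\rk(\kappa)=o(\kappa)$.
\end{lemma}
\proof
Below $\kappa$, the first set has a presentation with $\sigma=\tau_0$, given by its canonical $\bP_\kappa$-name. Each $p\in\bP_\kappa$ has bounded support, so $Z(p)$ contains all sufficiently large elements of $E_k\cap\kappa$. The presentation is therefore $k$-large, and Lemma \ref{LemmaLargePos} applies. The second set has no $k$-large presentation for any $k<o(\kappa)$, so it is null by Lemma \ref{LemmaPosLarge}. The last assertion follows by induction on $\kappa$, since the complement of $E$ is null.
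\endproof

\proof[Proof of Theorem \ref{TheoremFR}]
By Lemma \ref{LemmaRanks}, all ranks are finite and every finite rank occurs. Let $k<m$, and let $X$ be a set of ordinals of rank $k$ which is positive at $\kappa$. Then $\kappa\in E$, and we may assume that $X\subseteq E_k\cap\kappa$. Suppose towards a contradiction that
\[N=\{\beta\in E_m\cap\kappa:X\text{ is null at }\beta\}\]
is positive at $\kappa$. Choose presentations of $X$ and $N$ with the same anchor $\sigma$, and let $a=D_\kappa(\sigma)$. By Lemma \ref{LemmaPosLarge}, the presentation of $X$ is $k$-large, $m<o(\kappa)$, and the presentation of $N$ is $m$-large.

Let $j:V\to M$ be the ultrapower by $U(\kappa,m)$. By Lemma \ref{LemmaLift}, there is a lift $(\pi,h,K,f')$ over $a$ in which $\kappa\in j(N)$. Thus $X=j(X)\cap\kappa$ is null at $\kappa$ in $M[G][h][K][f']$. Since $M[G][h]$ has the same subsets of $V_\kappa$, the set $X$ is null there too.

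On the other hand, extend $\pi$ to an embedding of $a\cup\{\sigma\}$ into $J$. As $h\circ\pi$ agrees with $g$ on $a$, this embedding carries the presentation of $X$ to a presentation of $X$ in $M[G][h]$. By Lemma \ref{LemmaBasic}\eqref{Basic4}, the sets $Z(p)$ are unchanged. They are the same in $M$ as in $V$, since the poset and the name belong to $H(\kappa^+)$. By coherence, $U(\kappa,k)$ is also the $k$th measure on $\kappa$ in $M$. So the new presentation is $k$-large in the sense of $M$. By Lemma \ref{LemmaLargePos}, applied in $M$, the set $X$ is positive at $\kappa$ in $M[G][h]$. This is a contradiction.
\endproof

\proof[Proof of Theorem \ref{TheoremI}]
We use the same model. To see that the theorems of $\sol$ are valid, it suffices by Lemma \ref{LemmaSound} to verify \eqref{eqI}. Fix an ordinal $\kappa$ and an assignment to the variables. For a formula $\chi$, let $X^\chi_k$ be the set of $\beta<\kappa$ of rank $k$ at which $\chi$ fails. Let $\mu(\chi)$ be the least $k$ such that $X^\chi_k$ is positive at $\kappa$, or $\infty$ if there is none. We claim that, for almost all $\beta<\kappa$:
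\begin{enumerate}
\item if $\rk(\beta)<\mu(\chi)$, then $\beta\models\chi$;
\item $\beta\models\Box\chi$ if and only if $\rk(\beta)\leq\mu(\chi)$.
\end{enumerate}
Almost all $\beta<\kappa$ have rank less than $\rk(\kappa)$, so only finitely many ranks are involved. The first item is then immediate. For $k<\mu(\chi)$, the set $X_k^\chi$ is null at almost all $\beta$ by Lemma \ref{LemmaSound}, and the ordinals of rank at least $\rk(\beta)$ are always null at $\beta$. This gives the implication from right to left in the second item. The converse is full reflection, applied to $X^\chi_{\mu(\chi)}$.

If $\mu(\phi)\leq\mu(\psi)$, then almost all $\beta<\kappa$ satisfy $\Box\phi\to\Box\psi$. If $\mu(\psi)<\mu(\phi)$, then almost all $\beta<\kappa$ which satisfy $\Box\psi$ have rank less than $\mu(\phi)$, and so they satisfy $\phi\wedge\Box\phi$. In either case \eqref{eqI} holds at $\kappa$.

Conversely, suppose that $\phi$ is not a theorem of $\sol$. By Solovay's theorem, $\phi$ can be refuted at a point $w$ of a finite prewellorder $T$. Let $n=\hgt(w)$, and let $\kappa$ be the least ordinal of rank at least $n$. Then $\rk(\kappa)=n$, and all smaller ordinals have rank less than $n$. For each $k<n$, fix a surjection $u_k$ from $\omega$ onto the set of points of height $k$. Put $f(\kappa)=w$. For $\beta<\kappa$, put $f(\beta)=u_k(t)$ if $\beta\in E_k$ has color $t$, and $f(\beta)=u_0(0)$ if $\beta\notin E$. Then $\hgt(f(\alpha))=\rk(\alpha)$ for all $\alpha\leq\kappa$. By Lemma \ref{LemmaRanks}, the preimage of a point $v\in T$ is positive at $\alpha$ if and only if $\hgt(v)<\rk(\alpha)$, that is, if and only if $f(\alpha)<v$. By Lemma \ref{LemmaMorphism}, $\phi$ is not valid.
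\endproof

\begin{corollary}\label{CorIndependence}
Under the hypotheses of Theorem \ref{TheoremI}, the theory $\zfc+{}$``every finite rank occurs'' neither proves nor refutes that $\gl$ is complete for $\Phi$-validity.
\end{corollary}
\proof
Completeness fails in the model of Theorem \ref{TheoremI}. The usual proofs that weakly compact, subtle, and ineffable cardinals retain these properties in $L$ show that a constructible set which is positive at $\kappa$ is also positive at $\kappa$ in $L$. By induction, ranks in $L$ are at least as large as ranks in $V$. So every finite rank occurs in the constructible universe of that model, where completeness holds by Theorem \ref{TheoremL}.
\endproof

\subsection{Discussion}
Theorem \ref{TheoremLGeneral} uses nothing about $\Phi$ beyond Definition \ref{DefLevel}. For example, it also applies to the $n$-subtle, $n$-almost ineffable, and $n$-ineffable sets of \cite{Ba75}, which have levels $0$, $1$, and $2$. It also uses nothing about $L$ beyond Lemma \ref{LemmaReduction}. Hence this uniform reduction property fails in the models of Theorem \ref{TheoremI}.

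The forcing construction is more specific, since each property needs its own rule. We have not found rules for almost ineffability or for $\Pi^1_n$-indescribability with $n\geq2$. We also do not claim that the large cardinal hypothesis of Theorems \ref{TheoremI} and \ref{TheoremFR} is optimal; for stationary sets, indescribable cardinals suffice \cite{JS93}. Finally, we do not know whether $\sol$ is the largest logic which can arise when every finite rank occurs. By the proof of Theorem \ref{TheoremI}, this would follow if $\zfc$ proved the existence of colorings as in Lemma \ref{LemmaRanks}.

\end{document}
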